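# Exact Disorder Threshold for Mixed State Order in a Staggered Boson Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent quantum simulation distinguished two crystalline symmetry-protected topological phases by the sign of a parity string, and found that the distinction survives disorder averaging. We establish this order non-perturbatively in the effective model of that experiment. For any nearest-neighbor repulsion, any nonzero detuning from the critical point gives long-range parity string order, with an explicit bound that does not involve the interaction. With disorder, the order holds whenever the detuning exceeds the disorder amplitude. This threshold is exact throughout the range of interactions with a gapless clean critical point: the critical point opens into a window in which almost every realization is gapless. For distributions with thin edges, the averaged string stays bounded away from zero at the threshold itself. Without interactions it decays exponentially inside the window, so the order parameter jumps. The underlying inequality also gives a perimeter law for interacting fermions in any dimension.

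## I. Introduction

Two quantum phases can share every symmetry and still be separated by a transition. This is possible even between two product states, if they place different charges at the inversion centers of a lattice [1]. Such crystalline symmetry-protected topological phases (CSPTs) are distinguished by the boson parity of a long interval. When disorder preserves inversion only on average, they become phases of a mixed state [2].

Su *et al.* [3] observed two such phases in a chain of dipolar bosons. They reported one transition between them, which a fixed disorder pattern removed and disorder averaging restored. Their theoretical argument assumes weak disorder and parameters far from criticality. It also requires the string amplitude to be nonzero, which symmetry does not guarantee. They leave open the stability of the order, the intervening phases, and higher dimensions.

Yi and Wang [4] have since proved string order for gapped and nearly gapped ensembles. Their strings carry suitably chosen endpoint operators and are averaged in absolute value, which discards the sign. Separately, the Lee–Yang theorem [5] has been shown to give spectral gaps for spins [6,7] and for interacting fermions [8]. A gap by itself does not bound the undressed string that is measured.

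In this work, we bound that string and determine how much disorder the two phases tolerate. We study the effective Hamiltonian derived in Ref. [3], with a random potential added:

$$
H=-t\sum_{x=1}^{L-1}\big(b_x^\dagger b_{x+1}+\mathrm{h.c.}\big)-\frac V4\sum_{x=1}^{L-1}Z_xZ_{x+1}-\sum_{x=1}^{L}m_xZ_x . \tag{1}
$$

Here $b_x$ is a hard-core boson, $Z_x=(-1)^x(2n_x-1)$, $t>0$, and $V\ge0$ is the repulsion. The fields are $m_x=m+w_x$, where $m$ is the detuning from the clean critical point. The $w_x$ are independent. Their common density is even, bounded, supported on $[-W,W]$, and continuous and positive in the interior. We write $W=0$ for the clean chain.

Ground states and the gap $\Delta_L$ refer to the full Hilbert space, including all particle numbers. Proofs are given in the Supplementary Materials (SM).

## II. Crystalline SPTs Have Parity String Order at Every Detuning

The physical boson parity of a site is $-Z_x$ (SM). The string measured on an interval $A$ is therefore $\mathcal P_A=\langle\prod_{x\in A}(-Z_x)\rangle$. To treat both phases together, we define

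$$
S_A=\begin{cases}(-1)^{|A|}\,\mathcal P_A,& m>0\quad\text{(CSPT-1)},\\ \mathcal P_A,& m<0\quad\text{(CSPT-2)}.\end{cases}
$$

Our central result is the following. **If $\delta=|m|-W>0$, then for every $V\ge0$, every realization, every $L$ and every interval $A$,**

$$
\Delta_L\ge2\delta,\qquad S_A\ \ge\ \exp\!\Big[-16\pi\,\frac t\delta\Big(1+\frac{2t}\delta\Big)\Big]. \tag{2}
$$

Odd strings are thus strictly negative in CSPT-1 and strictly positive in CSPT-2, however long they are. In the clean chain the two phases fill the half-lines $m>0$ and $m<0$, so no phase intervenes at any repulsion.

The gap bound is of the type found in Refs. [6–8], and we do not claim it as new. The string bound is, to our knowledge, new. It follows from a more general inequality.

Consider spinless fermions on a finite bipartite lattice with sublattice signs $\sigma_x=\pm1$. Set $Z_x=\sigma_x(2n_x-1)$ and

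$$
H=\sum_{x,y}k_{xy}c_x^\dagger c_y-\sum_{x<y}J_{xy}Z_xZ_y-\sum_xm_xZ_x,\qquad J_{xy}\ge0,\quad m_x\ge\delta>0, \tag{3}
$$

where the Hermitian matrix $k$ connects only opposite sublattices. For any set of sites $A$, let $N_A$ be its particle number and let $t_A=\sum_{x\in A,\,y\notin A}|k_{xy}|$. **Then the gap is at least $2\delta$, and for all real $\theta$,**

$$
\big|\langle e^{i\theta N_A}\rangle\big|\ \ge\ \exp\!\Big[-8|\theta|\,\frac{t_A}{\delta}\Big(1+\frac{\|k\|}{\delta}\Big)\Big],\qquad \Big\langle\prod_{x\in A}Z_x\Big\rangle>0 . \tag{4}
$$

Since $t_A$ counts only bonds that leave $A$, this is a perimeter law. The parity of an odd region therefore distinguishes the two fermionic atomic limits in every dimension. Statistics matter here: for hard-core bosons on the cubic lattice, a condensate intervenes [9].

## III. Mixed State Order Persists up to the Threshold

Let $\mathbb E$ denote the disorder average, and let $\rho=\mathbb E\,|\psi_w\rangle\langle\psi_w|$ be the ensemble of ground states. For all $|m|>W$, the state $\rho$ has a short-range entangled purification with exact parity symmetry and average inversion symmetry (SM). This removes the restrictions to weak disorder and large detuning in Ref. [3].

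The bound in Eq. (2) degenerates as $|m|\to W$, but the averaged order need not. Suppose that $W>0$ and that the distribution has thin edges:

$$
\Pr(w_x<-W+\epsilon)\le C\epsilon^{\alpha}\quad\text{for all }\epsilon>0,\ \text{with some }\alpha>1. \tag{5}
$$

The triangular distribution is an example, while the uniform one is not. **Then, for every $V\ge0$, there is $c>0$ independent of $m$, $L$ and $A$ such that**

$$
\mathbb E\,S_A\ge c\qquad\text{for all }|m|\ge W. \tag{6}
$$

## IV. Disorder Splits the Transition in Two

The clean chain is critical at $m=0$ for $0\le V\le2t$. This range includes the value $V\approx1.8t$ that corresponds to the large-size simulations in Ref. [3]. In this range the threshold is exact. **If $0\le V\le2t$ and $|m|\le W$, then**

$$
\lim_{L\to\infty}\Delta_L=0\quad\text{almost surely}. \tag{7}
$$

The mechanism is the rare-region effect behind the theorem of inclusions [10]. By Eqs. (2) and (7), the gapped phases are precisely $m>W$ and $m<-W$, whatever the value of $V/t$ in this range.

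Equation (7) concerns individual realizations. A fixed disorder pattern can remove the signs of a transition in a short chain, but a long chain still closes its gap as $m$ is swept. At $|m|=W$, Eqs. (6) and (7) together give string order without a gap.

Without interactions we can also follow the string into the window. **If $V=0$ and $|m|<W$, there are constants $C,\xi>0$ independent of $L$ and $A$ such that**

$$
|\mathbb E\,\mathcal P_A|\le Ce^{-|A|/\xi}. \tag{8}
$$

Under condition (5), the averaged order parameter then drops discontinuously to zero at $m=\pm W$. Averaging produces two transitions, with an Anderson insulator of random parity between them.

## V. Conclusion and outlook

The sign of the measured parity string is a faithful invariant at every repulsion, arbitrarily close to the clean transition. With disorder, it survives at least up to $|m|=W$. For $V\le2t$, this is exactly where the gap closes.

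Three questions remain open. We have proved the decay in Eq. (8) only for $V=0$, and the gap closing in Eq. (7) only for $V\le2t$. Our proofs also use the effective model (1). The full dipolar tail includes repulsion within a sublattice, which violates the sign condition in Eq. (3).

## Supplementary Materials

### Effective model

In the subspace used in Ref. [3], attractive sites hold one or two bosons and repulsive sites hold zero or one. We set $Z_x=+1$ for single occupancy, so the site parity is $-Z_x$. Their XXZ Hamiltonian is Eq. (1) with $t$ equal to $\sqrt2$ times the Bose–Hubbard tunneling and $m=\frac12(U/2-V-\mu_S)$. A random chemical potential in $[-2W,2W]$ produces the $w_x$.

The particle–hole transformation reverses all $m_x$, so in the ordered phases we may take $m>0$. The Jordan–Wigner transformation maps Eq. (1) to Eq. (3), with $\|k\|\le2t$ and $t_A\le2t$ for intervals. Hence Eq. (2) follows from Eq. (4) at $\theta=\pi$.

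### Theoretical analysis

#### Zero-free traces

We work with Eq. (3) on $L$ sites and put $\kappa=\|k\|$. For a one-particle matrix $Y$, write $\hat Y=\sum Y_{xy}c_x^\dagger c_y$. We write $\Gamma(M)$ for the multiplicative second quantization of $M$, so that $\operatorname{Tr}\Gamma(M)=\det(1+M)$.

Let $D=\sum_x(1-Z_x)/2$, and let $|\Omega\rangle$ be the state with $D=0$. For $\tau>0$ and $\delta'\in\{\delta,\delta/2\}$, define

$$
T(z)=e^{-\tau\hat k}\,\exp\Big[\tau\sum_{x<y}J_{xy}Z_xZ_y+\tau\sum_x(m_x-\delta')Z_x\Big]\,z^{D}.
$$

At $z=e^{-2\tau\delta'}$, this is a constant multiple of a Trotter step for $e^{-\tau H}$. Let $\mathcal U=e^{i\theta N_A}$.

We claim that $\operatorname{Tr}[\mathcal UT^n]\ne0$ for $|z|<1$ and $n\ge1$. For $\delta'=\delta/2$, we further claim that for $0\le j\le n$,

$$
\left|\frac{\operatorname{Tr}[\mathcal U\,T^j\,\hat Y\,T^{n-j}]}{\operatorname{Tr}[\mathcal U\,T^n]}\right|\le4\Lambda_n\|Y\|_1,\qquad \Lambda_n=1+\frac{1-e^{-2\tau\kappa}+1/n}{\eta}, \tag{S1}
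$$

where $\eta=1-e^{-2\tau\delta}$ and $\|\cdot\|_1$ is the trace norm. The first claim is a fermionic Lee–Yang theorem, as in Ref. [8]. Our proof uses an indefinite quadratic form familiar from sign-free Monte Carlo [11].

*Free fermions.* First set $J=0$. Replace $z$ by a separate variable $y$ for each site and each step, with $0<|y|<1$. Up to a nonzero scalar, a step is then $\Gamma(e^{-\tau k}F)$, where

$$
F=\operatorname{diag}(e^{2\sigma_xh_x}),\qquad \operatorname{Re}h_x>\tau(\delta-\delta').
$$

Consider the form $q(v)=\sum_x\sigma_x|v_x|^2$. Hopping preserves $q$, because $k$ anticommutes with $\sigma$. The twist $\mathcal U$ preserves both $q$ and the norm. The field increases $q$ by

$$
g=q(Fv)-q(v)=\sum_x\big|e^{4\sigma_x\operatorname{Re}h_x}-1\big|\,|v_x|^2 ,
$$

which is positive for $v\ne0$. Moreover, $\|Fv\|^2\ge\|v\|^2-g$.

For unit vectors $a,b$, insert $\Gamma(1+u\,ab^\dagger)=1+u\,\widehat{ab^\dagger}$ in the position of $\hat Y$. The trace is proportional to $\det[1+M(1+u\,ab^\dagger)]$, where $M$ is the product of the $n$ steps and the twist.

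Suppose that it vanishes. Then $Mv_0=-v$ for some $v\ne0$, where $v_0=(1+u\,ab^\dagger)v$. Let $v_\ell$ be the image of $v_0$ after $\ell$ steps, and let $g_\ell$ be the gain in the next step. Then

$$
G:=\sum_{\ell=0}^{n-1}g_\ell=q(v)-q(v_0).
$$

For $u=0$ the right side vanishes while $G>0$, which is a contradiction.

Now take $\delta'=\delta/2$ and $0<|u|<1/(4\Lambda_n)$. We have $g_\ell\ge\eta\|v_\ell\|^2$ and $\|v_{\ell+1}\|^2\ge e^{-2\tau\kappa}(\|v_\ell\|^2-g_\ell)$. Therefore

$$
\|v_\ell\|^2-\|v_{\ell+1}\|^2\le\Big(1+\frac{1-e^{-2\tau\kappa}}{\eta}\Big)g_\ell .
$$

Some $\ell<n$ satisfies $\|v_\ell\|^2\le G/(n\eta)$. Summing up to that step gives $\|v_0\|^2\le\Lambda_nG$.

On the other hand, $|u|<1/4$ implies $\|v\|\le\frac43\|v_0\|$. Hence

$$
G\le\|v-v_0\|\,\big(\|v\|+\|v_0\|\big)\le\tfrac{28}{9}|u|\,\|v_0\|^2<\|v_0\|^2/\Lambda_n,
$$

which is again a contradiction.

The trace is a polynomial in the $y$'s and $u$. It is nonzero when all of them vanish, since $\langle\Omega|e^{-\tau\hat k}|\Omega\rangle>0$. Hurwitz's theorem, applied one variable at a time, therefore extends the absence of zeros to all $|y|<1$.

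*Interactions.* Expand the free trace as $P(y)=\sum_Xp_Xy^X$, where $X$ is the set of space-time points with $Z=-1$. Restoring $J$ multiplies $p_X$ by a ferromagnetic Ising weight $p'_X$. By the Lee–Yang theorem [5], $P'(y)=\sum_Xp'_Xy^X$ has no zeros for $|y|<1$.

The same then holds for $\sum_Xp_Xp'_Xy^X$, by Asano contraction [12]. Indeed, if $c_0+c_1y+c_2y'+c_3yy'$ has no zeros for $|y|,|y'|<1$, setting $y=y'$ shows that $c_0\neq0$ and $|c_0|\ge|c_3|$. Thus $c_0+c_3y$ has no zeros for $|y|<1$. We apply this to $P(y)P'(y')$ at each space-time point.

Finally, set every $y=z$. The trace is affine in $u$ and has no zero for $|u|<1/(4\Lambda_n)$. This proves Eq. (S1) for $Y=ab^\dagger$. The singular value decomposition gives the general case.

#### Spectral gap

The next two arguments convert zero-freeness into decay in imaginary time, an idea that goes back to Penrose and Lebowitz [13] and underlies Ref. [6].

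The matrix $T(0)$ has rank one and a nonzero eigenvalue. Near $z=0$, we can therefore write $T=\lambda\Pi+R$. Here $\lambda$ and the rank-one projector $\Pi$ are analytic, $\Pi R=R\Pi=0$, and $R=O(z)$. It follows that

$$
T^j=\lambda^j\big[\Pi+O(z^j)\big]. \tag{S2}
$$

Since $\langle\Omega|\Pi(0)=\langle\Omega|$, we also have $\operatorname{Tr}[\mathcal U\Pi(0)]=\langle\Omega|\mathcal U|\Omega\rangle\ne0$.

Take $\delta'=\delta$. The polynomial $p_n=\operatorname{Tr}T^n$ has degree at most $nL$ and no zeros in the unit disk. The $r$th Taylor coefficient of $\log p_n$ is therefore at most $nL/r$ in modulus, for $r\geq1$. By Eq. (S2), $2\log p_n-\log p_{2n}=O(z^n)$.

For $0<z<1$, the matrix $T$ has positive eigenvalues $\lambda_0\ge\lambda_1\ge\cdots$, and

$$
\log\big[1+(\lambda_1/\lambda_0)^n\big]\le\log\frac{p_n^2}{p_{2n}}\le\frac{4Lz^n}{1-z}.
$$

Letting $n\to\infty$ gives $\lambda_1/\lambda_0\le z$. Setting $z=e^{-2\tau\delta}$ and letting $\tau\to0$ shows that the ground state is unique, with gap at least $2\delta$.

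Adding a constant to all $m_x$ keeps this gap open, and connects the ground state to $|\Omega\rangle$. Both states thus have the same particle number. For even chains, this is the filling selected in the experiment.

#### Lower bound on the parity string

Take $\delta'=\delta/2$ and write $\Lambda=\Lambda_{2n}$. We insert the charge $j$ steps away from the twist:

$$
X_j^\theta(z)=\frac{\operatorname{Tr}[\mathcal U\,T^jN_AT^{2n-j}]}{\operatorname{Tr}[\mathcal U\,T^{2n}]},\qquad0\le j\le n .
$$

These functions are analytic for $|z|<1$, and $\partial_\theta\log|\operatorname{Tr}[\mathcal UT^{2n}]|=-\operatorname{Im}X_0^\theta$. By Eq. (S2),

$$
X_j^\theta=\operatorname{Tr}[\Pi N_A]+O(z^j), \tag{S3}
$$

and the leading term depends on neither $j$ nor $\theta$.

Moving the charge by one step involves only the bonds that leave $A$. Precisely, $TN_A-N_AT=\hat YT$, with

$$
Y=e^{-\tau k}1_Ae^{\tau k}-1_A,\qquad\|Y\|_1\le\tau e^{2\tau\kappa}\big\|[k,1_A]\big\|_1\le2\tau e^{2\tau\kappa}t_A .
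$$

Equation (S1) bounds $|X^\theta_{j+1}-X^\theta_j|$ on the whole disk by $\mathcal B=8\Lambda\tau e^{2\tau\kappa}t_A$. It also bounds $|X_n^\theta-X_n^0|$ by $8\Lambda|A|$. By Eq. (S3), these differences vanish at $z=0$ to orders $j$ and $n$, respectively. The Schwarz lemma gives

$$
|X^\theta_{j+1}-X^\theta_j|\le\mathcal B|z|^j,\qquad|X_n^\theta-X_n^0|\le8\Lambda|A|\,|z|^n .
$$

Now set $z=e^{-\tau\delta}$. The quantity $X_n^0=\operatorname{Tr}[N_AT^{2n}]/\operatorname{Tr}T^{2n}$ is real. Summing over $j$ and integrating over $\theta$, we obtain

$$
\log\left|\frac{\operatorname{Tr}[\mathcal UT^{2n}]}{\operatorname{Tr}T^{2n}}\right|\ge-|\theta|\Big(\frac{\mathcal B}{1-e^{-\tau\delta}}+8\Lambda|A|e^{-n\tau\delta}\Big).
$$

We let $n\to\infty$ and then $\tau\to0$. The ratio on the left tends to the ground-state value $\langle\mathcal U\rangle$, and $\Lambda\to1+\kappa/\delta$. This proves the first inequality in Eq. (4).

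For the sign, note that $\prod_{x\in A}Z_x=\pm e^{i\pi N_A}$. Its expectation value is real and, by the inequality just proved, nonzero. It varies continuously as a constant is added to all $m_x$, and tends to $1$ as that constant grows. It is therefore positive.

#### Purification of the mixed state

We use quasi-adiabatic continuation in the following form [14]. There is a bounded function $f$, decaying faster than any power, such that a unique ground state of $H(u)$ with gap at least $\gamma$ is transported by the generator

$$
\mathcal K(u)=\int ds\,f(\gamma s)\,e^{isH}(\partial_uH)\,e^{-isH}. \tag{S4}
$$

For a local Hamiltonian with bounded terms, $\mathcal K$ is a sum of quasi-local terms whose tails decay faster than any power, uniformly in $L$.

Let $m>W$. Following the ancilla construction of Refs. [2,3], attach to each site the space of square-integrable functions of $w_x$ under its distribution. Promote $w_x$ to a multiplication operator, and replace $t$ by $ut$ with $0\le u\le1$.

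The resulting Hamiltonian is local, has bounded terms, and acts separately on each realization. For each realization its gap is at least $2\delta$, and its ground state at $u=0$ is $|\Omega\rangle$.

The evolution generated by Eq. (S4) therefore maps the product state $|\Omega\rangle\otimes1$ to the function $w\mapsto|\psi_w\rangle$, up to phases. Tracing out the ancillas gives $\rho$. The generator conserves the boson number. For odd $L$, it also commutes with the joint inversion of bosons and ancillas about the central site.

#### String order at the threshold

Let $m\ge W$ and set $t=1$. Almost surely all $m_x>0$, so $S_A>0$ by Eq. (4). It suffices to bound $S_A$ on an event whose probability is bounded below.

*Sensitivity to distant fields.* Let $P=\prod_{x\in A}Z_x$, and let $d(y)$ be the distance from $y$ to the bonds that leave $A$. The Hamiltonians $H$ and $PHP$ differ only on those bonds. Duhamel's formula and the Lieb–Robinson bound give

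$$
\big\|[e^{isH}Z_ye^{-isH},P]\big\|\le C\min\big(1,e^{v|s|-d(y)}\big),
$$

where $C$ and $v$ do not depend on the on-site fields [15].

Suppose the gap is at least $\gamma\le1$. We apply Eq. (S4) to a change of $m_y$, and split the integral at $|s|=d(y)/2v$. For every $p$, this gives

$$
|\partial S_A/\partial m_y|\le C_p\,\gamma^{-1}\big(\gamma\,d(y)\big)^{-p}. \tag{S5}
$$

*A favorable event.* Fix $\nu\in(1/\alpha,1)$ and a large integer $r$ with $r^{-\nu}\le W$. Consider the event that

$$
m_y\ge W\ \text{ for }d(y)\le r,\qquad m_y\ge d(y)^{-\nu}\ \text{ for }d(y)>r .
$$

At most four sites lie at each distance, and $\Pr(m_y\ge W)\ge\frac12$. By Eq. (5), this event has probability at least

$$
\pi_r=2^{-4(r+1)}\prod_{d>r}\big(1-Cd^{-\nu\alpha}\big)^4>0 .
$$

On this event, start from the fields $\max(m_y,W)$. For them, Eq. (4) gives $S_A\ge c_0$, where $c_0$ is the bound in Eq. (2) with $\delta=W$.

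Now lower the fields to their true values one at a time, in order of increasing distance. Only sites with $d>r$ change. While a site at distance $d$ is lowered, every field is at least $d^{-\nu}$, so the gap is too. By Eq. (S5), the total change in $S_A$ is at most

$$
4WC_p\sum_{d>r}d^{\,\nu-(1-\nu)p}.
$$

We choose $p$ so that the sum converges, and then $r$ so that this bound is below $c_0/2$. Thus $\mathbb E\,S_A\ge c_0\pi_r/2$, which proves Eq. (6).

#### Gap closing inside the window

*Convexity in the particle number.* We first show that the lowest energy $E_N$ with $N$ particles is convex in $N$, for arbitrary real fields. The argument uses the height-function monotonicity known from the six-vertex model [16].

Trotterize the trace $\mathcal Z_N=\operatorname{Tr}_Ne^{-\beta H}$ using the diagonal part of $H$ and the factors $1+\tau t(b_x^\dagger b_{x+1}+\mathrm{h.c.})$, with $\tau t\le1$. Describe each history by integer heights with $h_x-h_{x-1}=n_x$. The end heights $h_0$ and $h_L$ are constant in time.

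Every factor in the weight $\omega(h)$ is a log-concave function of a difference of two heights:

- The hard-core constraint restricts $h_x-h_{x-1}$ to $\{0,1\}$.
- The fields are linear in $h_x-h_{x-1}$.
- The repulsion is $\frac V2(h_{x+1}-h_{x-1}-1)^2$ plus a constant.
- A hopping factor weights a change of $h_x$ by $-1,0,1$ with $\tau t,1,\tau t$.

Hence $\omega(\max(h,h'))\,\omega(\min(h,h'))\ge\omega(h)\,\omega(h')$. The Ahlswede–Daykin theorem [17] extends this inequality from single histories to the total weights of two sets, of their maxima, and of their minima.

Take the sets with $(h_0,h_L)=(0,N-1)$ and $(-1,N)$. Their maxima have end heights $(0,N)$, and their minima have $(-1,N-1)$. Therefore $\mathcal Z_{N-1}\mathcal Z_{N+1}\le\mathcal Z_N^2$. Letting $\tau\to0$ and then $\beta\to\infty$ proves convexity.

*A local obstruction to a gap.* Fix $\gamma>0$. Let $E(\mu)$ be the ground-state energy of $H-\mu\sum_x(n_x-\frac12)$, and define

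$$
K=2E(0)-E(\gamma)-E(-\gamma).
$$

Concavity of $E(\mu)$ gives $K\ge0$. If $\Delta_L\ge\gamma$ and the ground state has $N_0$ particles, convexity gives $E_N\ge E_{N_0}+\gamma|N-N_0|$. Then $E(\mu)$ is affine on $[-\gamma,\gamma]$, and $K=0$.

The quantity $K$ is additive over disconnected chains, and cutting one bond changes it by at most $4t+V$. Any block $B$ of the chain therefore satisfies

$$
K(\text{chain})\ge K(B)-8t-2V. \tag{S6}
$$

We now use the exact solution of the clean chain with $m=0$. For $0\le V\le2t$, it has no magnetization plateau at zero field. That is, its energy per site obeys $e(\pm\gamma)<e(0)$ for every $\gamma>0$ [18]. The required convergence of the Bethe roots is proved in Ref. [19].

A zero-field block of sufficiently large length $\ell$ thus has $K(B)>9t+2V$. If instead all its fields satisfy $|m_x|<t/(4\ell)$, we still have $K(B)>8t+2V$.

For $|m|\le W$, such a block has positive probability, so one occurs almost surely. By Eq. (S6), every chain containing it has $K>0$, and hence $\Delta_L<\gamma$. Taking a sequence $\gamma\to0$ proves Eq. (7).

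#### Loss of string order without interactions

Let $V=0$ and $t=1$. The one-particle Hamiltonian $h$ is tridiagonal, with diagonal entries $\varepsilon_x=-2(-1)^xm_x$. It is almost surely invertible, and the ground state fills its negative levels.

Put $\mathcal G=\operatorname{sgn}h$. The parity of a region is the determinant of $\mathcal G$ restricted to it, and the total parity is $\operatorname{sgn}\det h$. Up to a nonrandom sign,

$$
\mathcal P_A=\operatorname{sgn}(\det h)\,\det\mathcal G_{A^c}. \tag{S7}
$$

Let $I$ be the middle third of $A$, with length $\ell$. We show that the disorder in $I$ barely affects the second factor and randomizes the first.

*The complement is insensitive.* Let primes denote an independent resampling of the fields in $I$. Write $R_\zeta=(h-i\zeta)^{-1}$ and $Q(x,y)=\sum_j|\phi_j(x)\phi_j(y)|\le1$, where $\phi_j$ are the normalized eigenvectors. We use two standard estimates, both uniform in $L$:

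$$
\mathbb E\,Q(x,y)\le Ce^{-c|x-y|},\qquad\mathbb E\,|R_\zeta(x,y)|^{1/2}\le C .
$$

The first is the Kunz–Souillard bound, which allows any bounded background potential [20]. The second is the Aizenman–Molchanov bound [21].

Let $s=\operatorname{dist}(x,I)+\operatorname{dist}(y,I)$. Since $|R_\zeta(x,y)|\le Q(x,y)/\zeta$, the second estimate gives $\mathbb E|R_\zeta(x,y)|\le C\zeta^{-1/2}$. The first estimate, the resolvent identity and the Cauchy–Schwarz inequality give

$$
\mathbb E\,|(R_\zeta-R'_\zeta)(x,y)|\le C\ell\,e^{-cs/2}\zeta^{-2}.
$$

We insert these bounds in $\mathcal G=\frac2\pi\int_0^\infty\operatorname{Re}R_\zeta\,d\zeta$, splitting the integral at $\zeta=e^{-cs/3}$. This yields $\mathbb E|(\mathcal G-\mathcal G')(x,y)|\le C\ell e^{-cs/6}$.

The determinants of two contractions differ by at most their trace-norm distance. Summing over $x,y\notin A$, we find

$$
\mathbb E\,|\det\mathcal G_{A^c}-\det\mathcal G'_{A^c}|\le C\ell\,e^{-c\ell/3}. \tag{S8}
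$$

*The total parity is randomized.* Fix the fields outside $I$. The recursion for tridiagonal determinants gives

$$
\det h=u\cdot\Big[\prod_{x\in I}M(\varepsilon_x)\Big]v,\qquad M(\varepsilon)=\begin{pmatrix}\varepsilon&-1\\1&0\end{pmatrix},
$$

with fixed nonzero vectors $u,v$. These matrices define a Markov chain on the unit circle that commutes with $v\mapsto-v$.

Since $|m|<W$, each $\varepsilon_x$ has a continuous positive density on $(-\varrho,\varrho)$, where $\varrho=2(W-|m|)$. Choose a multiple $n$ of four with $\varepsilon_*=2\sin(\pi/n)<\varrho$. The eigenvalues of $M(\varepsilon_*)$ are $e^{\pm i(\pi/2-\pi/n)}$, so

$$
M(0)^n=1,\qquad M(\varepsilon_*)^n=-1 .
$$

The angle after $n$ steps has a nonzero derivative with respect to at least one of the last two $\varepsilon_x$. Indeed, these derivatives are nonzero multiples of the squares of two consecutive terms of the recursion, which cannot both vanish.

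Starting from $v$, the law after $n$ steps therefore dominates a positive multiple of the uniform measure on two antipodal arcs around $\pm v$. By compactness, the mass $c_1>0$ of this component can be chosen independently of $v$.

This component contributes nothing to the average of an odd function. Every $n$ steps thus reduce the supremum norm of an odd function by a factor $1-c_1$. Applying this to $v\mapsto\operatorname{sgn}(u\cdot v)$ gives

$$
\big|\mathbb E[\operatorname{sgn}\det h\mid w_x,\ x\notin I]\big|\le(1-c_1)^{\lfloor\ell/n\rfloor}. \tag{S9}
$$

Finally, replace $\mathcal G$ by $\mathcal G'$ in Eq. (S7), at the cost given by Eq. (S8). The new determinant has modulus at most one and is independent of the original fields in $I$. Averaging over those fields with Eq. (S9) proves Eq. (8).
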